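\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb{E}}}

\begin{document}

\title{A short proof of existence and uniqueness for stochastic differential
equations in a scale of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daletskii's existence and uniqueness theorem for stochastic differential
equations in a scale of Hilbert spaces is given a short proof. Both assertions
are derived from one bound on the Picard iterates, which is obtained by
integrating two exponential functions. The same bound yields the best possible
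lifetime of the solution.
\end{abstract}

\section{Introduction}

Many evolution equations have a right-hand side that acts in no single natural
Banach space, but does map each member of an increasing family $(X_\alpha)$ of
such spaces into every larger one. Suppose that its Lipschitz constant from
$X_\alpha$ to $X_\beta$ is of order $(\beta-\alpha)^{-1}$. Then a solution
starting in $X_\alpha$ exists in $X_\beta$ for a time proportional to
$\beta-\alpha$. This is Ovsyannikov's theorem \cite{Ovs}; see
\cite{Nir,Ni,Saf} for nonlinear versions and \cite{Fink} for the history.

Daletskii \cite{Dal} obtained a counterpart of this theorem for the stochastic
equation
\begin{equation}
du(t)=f(u(t))\,dt+B(u(t))\,dW(t)  \label{sde}
\end{equation}
in a scale of Hilbert spaces, with Lipschitz constants
$L(\beta-\alpha)^{-1/2}$, and used it to construct spin dynamics on random
particle configurations. Following \cite{Ni,Saf}, he looks for a contraction in
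a space $M_b$ of processes that remain in $X_\alpha$ up to time $b\alpha$. The
norm of $M_b$ has a weight that vanishes at that time. The integrands are
estimated in a space whose index moves with the integration variable, which
leads to a singular integral. Uniqueness outside $M_b$ requires a second family
of weighted spaces and a gluing lemma.

The work closest to ours is that of Chargaziya and Daletskii \cite{CD}. They
construct global solutions when the exponent $1/2$ is replaced by a smaller one,
so their theorem does not include that of \cite{Dal}. They bound the $n$-th
Picard iterate by an $n$-fold time integral and sum the resulting factorial
series. At the exponent $1/2$, their bound combined with Stirling's formula
would give convergence for $2eL^2b(1+b\alpha^*)<1$, where $\alpha^*$ is the
length of the index interval. This is less than the range
$4L^2b(1+b\alpha^*)<1$ asserted by the contraction estimate of \cite{Dal}.

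The purpose of this note is to prove the theorem of \cite{Dal} without singular
weights, moving indices, iterated integrals or factorials. We observe that, at
the price of a step $\delta$ in the scale, the integral map of (\ref{sde})
multiplies an error bound $Ce^{\lambda t}$ by a constant. If the rate is tied to
the step by $\lambda=1/(2b\delta)$, this constant tends to $L\sqrt b$ as
$\delta\to0$, while the exponential costs a factor $\sqrt e$ per step. Existence
and uniqueness thus follow from the root test whenever
\begin{equation*}
eL^2b<1 .
\end{equation*}
This range is larger than both of the above, and it is optimal.

The tools are classical. Cutting the index interval into $n$ equal steps is the
basic device of Ovsyannikov's method and is used in \cite{Fink,CD}. Exponential
bounds in time are due to Bielecki \cite{Bie}, and the use of summable Lipschitz
constants of iterates is Weissinger's principle \cite{Wei}. For linear
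deterministic equations, a lifetime containing the factor $e$ and a stepwise
proof of uniqueness can be found in \cite[Section 2]{Fink}. Our contribution is
the coupling of $\lambda$ with $\delta$, and the short argument and sharp
constant that it gives.

We refer throughout to the arXiv version of \cite{Dal}. Read literally, its main
theorem needs corrections to the value of the lifetime and to the assumptions
on the data. Remarks \ref{rem-b} and \ref{rem-data} show that these corrections
are forced. No result of \cite{Dal} or \cite{CD} is used in the proofs.

\section{Setting}

Let $X_\alpha$, $0\le\alpha\le\alpha^*$, be separable Hilbert spaces such that
$X_\alpha$ is a vector subspace of $X_\beta$ and
$\Vert x\Vert_\beta\le\Vert x\Vert_\alpha$ for $\alpha<\beta$, $x\in X_\alpha$.
In \cite{Dal} the indices run over $[\alpha_*,\alpha^*]$. Only their differences
matter, so we have shifted $\alpha_*$ to $0$.

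Fix a filtered probability space carrying a cylindrical Wiener process $W$ in a
separable Hilbert space $\mathcal H$, and let $H_\beta$ be the space of
Hilbert--Schmidt operators from $\mathcal H$ to $X_\beta$. We study the integral
form of (\ref{sde}), namely $u=\Phi u$, where
\begin{equation}
\Phi u(t):=u_0+\int_0^t f(u(s))\,ds+\int_0^t B(u(s))\,dW(s).  \label{Phi}
\end{equation}
The initial value $u_0$ lies in $X_\alpha$ for every $\alpha>0$. The maps $f$
and $B$ are defined on $\bigcup_{\alpha<\alpha^*}X_\alpha$, and we impose two
conditions.

\begin{condition}\label{cond-lip}
There is $L>0$ such that, whenever $\alpha<\beta$, we have
$f(X_\alpha)\subset X_\beta$, $B(X_\alpha)\subset H_\beta$ and
\begin{equation*}
\max\left\{\Vert f(x)-f(y)\Vert_\beta,\ \Vert B(x)-B(y)\Vert_{H_\beta}\right\}
\le\frac{L}{\sqrt{\beta-\alpha}}\,\Vert x-y\Vert_\alpha,\qquad x,y\in X_\alpha .
\end{equation*}
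\end{condition}

\begin{condition}\label{cond-data}
The following quantity is finite:
\begin{equation*}
K:=\sup_{0<\alpha\le\alpha^*}\left(\Vert u_0\Vert_\alpha
+\alpha\Vert f(0)\Vert_\alpha+\sqrt\alpha\,\Vert B(0)\Vert_{H_\alpha}\right).
\end{equation*}
\end{condition}

\begin{remark}
Condition \ref{cond-lip} is Condition 2.1 of \cite{Dal}. Condition
\ref{cond-data} holds if $u_0\in X_0$ and $f$, $B$ obey the growth bounds of
\cite[Remark 2.4]{Dal}, on which the proof given there relies.
\end{remark}

\begin{remark}
Processes are identified with their modifications, and statements about a fixed
time hold almost surely. A map into $X_\alpha$ is measurable in $X_\alpha$ if
and only if it is measurable in $X_{\alpha^*}$, since a continuous injection of
Polish spaces takes Borel sets to Borel sets. From stochastic integration we
need only the It\^o isometry and the fact that the integrals in (\ref{Phi}) have
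continuous adapted versions, see \cite[Chapter 4]{DZ}.
\end{remark}

\section{Main results}

For a random element $\xi$ of $X_\alpha$ and a process $u$ put
\begin{equation*}
|\xi|_\alpha:=\left(\E\Vert\xi\Vert_\alpha^2\right)^{1/2},\qquad
\Vert u\Vert_{\alpha,T}:=\sup_{0\le t<T}|u(t)|_\alpha .
\end{equation*}
Let $E_{\alpha,T}$ be the Banach space of progressively measurable
$X_\alpha$-valued processes on $[0,T)$ with $\Vert u\Vert_{\alpha,T}<\infty$. We
also write $u\in E_{\alpha,T}$ when this is true of the restriction of $u$ to
$[0,T)$. By Condition \ref{cond-lip} with $y=0$ and the It\^o isometry, $\Phi$
maps $E_{\alpha,T}$ into $E_{\beta,T}$ for all $\alpha<\beta$.

\begin{definition}
A process $u$ on $[0,S)$ is a solution of (\ref{sde}) if, for each $T<S$, it
belongs to $E_{\alpha,T}$ for some $\alpha<\alpha^*$ and $u=\Phi u$ on $[0,T)$.
\end{definition}

The space $M_b$ of \cite{Dal} consists of the progressively measurable
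$X_{\alpha^*}$-valued processes on $[0,b\alpha^*)$ such that $u(t)\in X_\alpha$
for $t<b\alpha$ and
\begin{equation*}
|||u|||_b^2:=\sup_{0<\alpha\le\alpha^*}\ \sup_{0\le t<b\alpha}
\left(1-\frac{t}{b\alpha}\right)|u(t)|_\alpha^2<\infty .
\end{equation*}
Such a process lies in $E_{\alpha,T}$ whenever $T<b\alpha$. Hence every
$u\in M_b$ with $u=\Phi u$ is a solution in our sense. Set
\begin{equation*}
b^*:=\frac{1}{eL^2}.
\end{equation*}

\begin{theorem}[Existence]\label{th-ex}
Under Conditions \ref{cond-lip} and \ref{cond-data}, equation (\ref{sde}) has a
solution $u$ on $[0,b^*\alpha^*)$ such that
\begin{equation}
\sup_{0<\beta\le\alpha^*}\Vert u\Vert_{\beta,b\beta}<\infty
\qquad\text{for every }0<b<b^*.  \label{bound}
\end{equation}
In particular, the restriction of $u$ to $[0,b\alpha^*)$ is in $M_b$ for every
such $b$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{th-un}
Under Condition \ref{cond-lip}, any two solutions agree wherever both are
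defined. In particular, if $u_1\in M_{b_1}$ and $u_2\in M_{b_2}$ are solutions
and $b_1\le b_2$, then $u_1$ is a restriction of $u_2$.
\end{theorem}

Both theorems rest on the next lemma, whose proof is the content of Section
\ref{sec-proof}. For $b>0$ and $n\ge1$ let
\begin{equation*}
c_n(b):=\left[L\sqrt{eb}\left(1+2\sqrt{b\alpha^*/n}\right)\right]^n .
\end{equation*}
By the root test, $\sum_n c_n(b)<\infty$ if $b<b^*$.

\begin{lemma}\label{lem}
Assume Condition \ref{cond-lip}. Let $b>0$ and $\alpha<\beta$, and let
$u,v\in E_{\alpha,T}$ agree at all times $t<T-b(\beta-\alpha)$ (no restriction
if $T\le b(\beta-\alpha)$). Then
\begin{equation*}
\Vert\Phi^nu-\Phi^nv\Vert_{\beta,T}\le c_n(b)\,\Vert u-v\Vert_{\alpha,T},
\qquad n\ge1 .
\end{equation*}
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{th-ex}.} Start the Picard iteration from
the zero process: $v_n:=\Phi^n0$, so that $v_0=0$ and
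$v_1(t)=u_0+tf(0)+B(0)W(t)$. Fix $b<a<b^*$. Given $\beta\in(0,\alpha^*]$, put
$T=b\beta$ and $\alpha=(1-b/a)\beta$. Then $T=a(\beta-\alpha)$, and
$r:=T/\alpha=ab/(a-b)$ does not depend on $\beta$. Condition \ref{cond-data}
gives $\Vert v_1\Vert_{\alpha,T}\le K(1+r+\sqrt r)$. Since
$v_{n+1}-v_n=\Phi^nv_1-\Phi^nv_0$, Lemma \ref{lem} with $a$ in place of $b$
yields
\begin{equation}
\sum_{n\ge0}\Vert v_{n+1}-v_n\Vert_{\beta,b\beta}
\le K\left(1+r+\sqrt r\right)\Bigl(1+\sum_{n\ge1}c_n(a)\Bigr)<\infty .
\label{sum}
\end{equation}
Thus $v_n$ converges in each $E_{\beta,b\beta}$. The sequence does not depend on
$b$ or $\beta$, so the limits are restrictions of one process $u$ on
$[0,b^*\alpha^*)$. The bound in (\ref{sum}) is independent of $\beta$, which
proves (\ref{bound}).

Any $T\in(0,b^*\alpha^*)$ equals $b\beta$ for some $b<b^*$ and $\beta<\alpha^*$.
Then $v_n\to u$ in $E_{\beta,T}$. The map $\Phi:E_{\beta,T}\to E_{\alpha^*,T}$
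is continuous, by the lemma with $n=1$ and parameter $T/(\alpha^*-\beta)$.
Letting $n\to\infty$ in $v_{n+1}=\Phi v_n$, we get $u=\Phi u$ on $[0,T)$.
\hfill$\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{th-un}.} It suffices to consider fixed
points $u,v\in E_{\alpha,T}$ of $\Phi$, with $\alpha<\alpha^*$. Take $0<b<b^*$
and $h=b(\alpha^*-\alpha)$. If $S\le T$ and $u(t)=v(t)$ for $t<S-h$, then by
Lemma \ref{lem}
\begin{equation*}
\Vert u-v\Vert_{\alpha^*,S}=\Vert\Phi^nu-\Phi^nv\Vert_{\alpha^*,S}
\le c_n(b)\Vert u-v\Vert_{\alpha,S}\to0,\qquad n\to\infty ,
\end{equation*}
so $u(t)=v(t)$ for $t<S$. The hypothesis is empty for $S\le h$, and finitely
many steps of length at most $h$ reach $S=T$. \hfill$\square$

\bigskip

The two theorems cover Theorem 3.3 of \cite{Dal}, as well as its Corollary 3.4
and Theorem 3.5. The rest of this section is not needed for the proofs. It shows
that neither $b^*$ nor Condition \ref{cond-data} can be improved. We begin with
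a sequence-space variant of \cite[Example 3.8]{Dal}.

\begin{example}\label{ex}
Let $L$ and $\alpha^*$ be arbitrary, and let $X_\alpha$ consist of the real
sequences with $\Vert x\Vert_\alpha^2=\sum_{k\ge1}e^{-\alpha k}x_k^2<\infty$.
Take $\mathcal H=\mathbb R$ and
\begin{equation*}
f=0,\qquad B(x)=\bigl(L\sqrt{ek}\,x_k\bigr)_{k\ge1},\qquad
u_0=(1/k)_{k\ge1}\in X_0 .
\end{equation*}
Condition \ref{cond-lip} holds because $ek\,e^{-\delta k}\le1/\delta$, and
Condition \ref{cond-data} is clear. For any solution, the It\^o isometry shows
that $m_k(t)=\E u_k(t)^2$ satisfies $m_k(t)=k^{-2}+eL^2k\int_0^tm_k(s)\,ds$.
Therefore
\begin{equation*}
\E\Vert u(t)\Vert_\alpha^2=\sum_{k\ge1}k^{-2}e^{k(t/b^*-\alpha)},
\end{equation*}
which is infinite for $t>b^*\alpha$. So there is no solution in $M_b$ for any
$b>b^*$.
\end{example}

\begin{remark}\label{rem-b}
Put $b(\ell)=\bigl(\sqrt{1+\alpha^*/\ell}-1\bigr)/(2\alpha^*)$. The threshold
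printed in \cite[Theorem 3.3]{Dal} is $b(L)$. However, the Lipschitz constant
stated in \cite[Theorem 4.1]{Dal} is below $1$ exactly when $b<b(L^2)$, so
$b(L^2)$ is evidently meant. We always have
\begin{equation*}
b(L^2)\le\frac1{4L^2}<b^* .
\end{equation*}
The printed value is also covered by Theorem \ref{th-ex} if $b(L)\le b^*$. If
$b(L)>b^*$, as happens for large $L$, Example \ref{ex} shows that the statement
with that value is false.
\end{remark}

\begin{remark}\label{rem-data}
In \cite{Dal} the initial value is taken in $X_{\alpha^*}$, a misprint for the
smallest space of the scale (compare \cite{CD}), and the growth bounds are said
to follow from Condition \ref{cond-lip}. They need not. In the scale of Example
\ref{ex}, the constant drift $f\equiv(k)_{k\ge1}$ satisfies the Lipschitz
condition, but $\alpha\Vert f(0)\Vert_\alpha\to\infty$ as $\alpha\to0$.

In fact, Condition \ref{cond-data} is necessary for a solution $u$ to exist in
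any $M_b$. To see this, put $T=b\beta/4$, so that
$\Vert u\Vert_{\beta/2,T}\le\sqrt2\,|||u|||_b$. Since
$\Phi0=u-(\Phi u-\Phi0)$, Lemma \ref{lem} with $n=1$ gives, for $t<T$,
\begin{equation*}
\Vert u_0+tf(0)\Vert_\beta^2+t\Vert B(0)\Vert_{H_\beta}^2=|\Phi0(t)|_\beta^2
\le2\left(1+c_1(b)\right)^2|||u|||_b^2 .
\end{equation*}
The right-hand side does not depend on $\beta$. Taking $t=0$ and $t=T/2$, we
find that $K<\infty$.

If Condition \ref{cond-data} is dropped, the sum in (\ref{sum}) is still finite
for each $\beta$. The solution then still exists and lies in every
$E_{\beta,b\beta}$, $b<b^*$. Only the uniformity in (\ref{bound}) is lost.
\end{remark}

\section{Proof of the main estimate}\label{sec-proof}

\noindent\textbf{Proof of Lemma \ref{lem}.} Put
\begin{equation*}
\delta=\frac{\beta-\alpha}{n},\qquad\lambda=\frac1{2b\delta},\qquad
\tau=T-b(\beta-\alpha).
\end{equation*}
Suppose that $\gamma+\delta\le\alpha^*$ and that $y,z\in E_{\gamma,T}$ satisfy
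$|y(t)-z(t)|_\gamma\le Ce^{\lambda t}$ on $[0,T)$. Apply Minkowski's inequality
to the first integral in (\ref{Phi}) and the It\^o isometry to the second. By
Condition \ref{cond-lip},
\begin{align}
|\Phi y(t)-\Phi z(t)|_{\gamma+\delta}
&\le\frac{LC}{\sqrt\delta}\left[\int_0^te^{\lambda s}ds
+\Bigl(\int_0^te^{2\lambda s}ds\Bigr)^{1/2}\right]\notag\\
&\le\frac{L}{\sqrt\delta}\left[\frac1\lambda+\frac1{\sqrt{2\lambda}}\right]
Ce^{\lambda t}=\kappa\,Ce^{\lambda t},  \label{step}
\end{align}
where $\kappa=L\sqrt b\,\bigl(1+2\sqrt{b\delta}\bigr)$.

Since $u$ and $v$ agree before time $\tau$, we have
$|u(t)-v(t)|_\alpha\le\Vert u-v\Vert_{\alpha,T}\,e^{\lambda(t-\tau)}$ on all of
$[0,T)$. Using (\ref{step}) for $\gamma=\alpha,\alpha+\delta,\dots,\beta-\delta$
in turn, we obtain
\begin{equation*}
|\Phi^nu(t)-\Phi^nv(t)|_\beta\le\kappa^ne^{\lambda(t-\tau)}
\Vert u-v\Vert_{\alpha,T},\qquad t<T .
\end{equation*}
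Finally, $\lambda(T-\tau)=n/2$ and $\delta\le\alpha^*/n$, so
$\kappa^ne^{\lambda(t-\tau)}\le(\kappa\sqrt e)^n\le c_n(b)$. \hfill$\square$

\begin{remark}
The square root in Condition \ref{cond-lip} is needed only for $B$. If $f$ has
the deterministic Ovsyannikov bound $L_1(\beta-\alpha)^{-1}$ for its Lipschitz
constant, then (\ref{step}) holds with $\kappa=2L_1b+L\sqrt b$. Theorems
\ref{th-ex} and \ref{th-un} follow by the same proofs, with $b^*$ replaced by
the positive root of $2L_1b+L\sqrt b=e^{-1/2}$.
\end{remark}

\end{document}
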